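\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sProp}{\mathbf{sProp}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ud}{\underline{d}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}

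\title{A short construction of the homotopy theory of simplicial props}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hackney and Robertson showed that small colored simplicial props form a
cofibrantly generated model category. We give a short proof, starting from the
classical homotopy theory of simplicial sets. New colors are adjoined along an
explicit finite coherent equivalence. On the old colors, the resulting pushout
is a sequence of anodyne cell attachments which can be written down.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary construction of the model
structure on simplicial props. A colored prop is like a category in which an
arrow may have any finite number of inputs and of outputs, so that props can
describe bialgebraic as well as algebraic structures. Props enriched in
simplicial sets serve as a model for higher props, just as simplicial categories
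do for $(\infty,1)$-categories.

The model structure is due to Hackney and Robertson \cite{HR}. It extends those
on simplicial categories \cite{Bergner} and simplicial operads
\cite{CM,Robertson}. The difficulty is to show that the homotopy types of the
spaces of operations do not change when one freely adjoins a color $y$
equivalent to a given color $x$. In \cite{HR} the equivalence may be any of
Bergner's countable, cofibrant, weakly contractible categories on two objects,
and the analysis of the pushout occupies four sections. Caviglia \cite{Caviglia}
gave a second proof, valid for more general enrichments. It combines the model
structures for fixed sets of colors, the interval cofibrancy theorem of
Berger--Moerdijk and Muro \cite{BM,Muro}, and a theorem on pushouts of props
along fully faithful maps of operads. Yau's framework \cite{Yau} likewise starts
from the homotopy theory of enriched categories.

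We use none of these results. We replace Bergner's categories by five pieces of
data: arrows $f\colon x\to y$ and $g\colon y\to x$, homotopies
$h\colon 1\simeq gf$ and $k\colon 1\simeq fg$, and a triangle $\tau$ comparing
$fh$ with $kf$. In an operation whose inputs and outputs have old colors, the
new generators can only occur in strings
\[
 h,\qquad g\,k\cdots k\,f,\qquad g\,k\cdots k\,\tau .
\]
These strings cancel in pairs: $gf$ is a free face of $h$, and $gk^{r+1}f$ is a
free face of $gk^r\tau$. This is the whole analysis of the pushout. One lifting
lemma for simplicial sets shows that the same five pieces of data detect the
fibrations.

\subsection{Organization}
Sections \ref{S:props} and \ref{S:review} collect what we need about props and
simplicial sets. In section \ref{S:model} we state the main theorem and reduce
it to Proposition \ref{P:key}, on adjoining a color. The strings above appear in
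section \ref{S:pushout}. They are paired off in section \ref{S:filtration},
which completes the proof.

\subsection{Acknowledgments}
Several ingredients are borrowed. The triangle $\tau$ goes back to the strong
homotopy equivalences of Lashof and Vogt \cite{Vogt}, and the five pieces of
data form a half adjoint equivalence in the sense of \cite[\S4.2]{HoTT}. Their
differential graded analogue is Kontsevich's category \cite[3.7.1]{Drinfeld},
which Tabuada \cite{Tabuada} used as a generating acyclic cofibration for dg
categories. A different finite model appears in \cite{Lawson}. Restricting the
pushout to the old colors is the strategy of \cite{CM} and of \cite{Caviglia},
which is the closest earlier proof. Lemma \ref{L:cut} is an easy special case of
the principle that pushouts preserve full inclusions
\cite[5.2]{FL}, \cite[7.1]{Caviglia}, and chains of unary vertices are also
contracted in \cite[\S7]{HR}. Lemma \ref{L:help} is a fiberwise form of the
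homotopy extension and lifting property \cite{BV}, and Lemma \ref{L:path} is
Quillen's path object argument \cite[II.4]{Quillen}. What this paper adds is the
use of subdivided half adjoint equivalences as generators, together with the
cell structure of section \ref{S:filtration}.

\section{Graphs and props}\label{S:props}

Let $\fC$ be a set. A \emph{profile} $(\uc;\ud)$ is a pair of finite lists in
$\fC$. A \emph{$\fC$-colored graph} is a finite directed graph without directed
cycles, possibly empty or disconnected, whose edges are colored by $\fC$. Edges
may have loose ends, which are the inputs and outputs of the graph. The inputs
and the outputs of the graph, and those of each vertex, are ordered, so the
graph and its vertices have profiles. A graph $K$ can be substituted for a
vertex of $G$ with the same profile, giving a graph $G(K)$. See \cite[\S2]{HR}
or \cite{YJ} for details.

A \emph{prop} $\T$ with color set $\fC$ has a set $\T(\uc;\ud)$ of operations
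for each profile. Every graph $G$ whose vertices are labelled by operations of
the matching profiles has a composite $\gamma(G)$, with the profile of $G$. The
composite of a standard corolla is its label, and $\gamma(G(K))=\gamma(G)$
whenever $K$ is substituted for a vertex labelled $\gamma(K)$. Corollas with
permuted orderings give the symmetric group actions, and a single edge gives the
identity $1_c$. A morphism of props is a function on colors together with
functions on operations which preserve composites.

\begin{remark}
We identify isomorphic labelled graphs. It is pointed out in \cite[\S3]{HR} that
a definition by graphs may be read so that the product on
$\T(\varnothing;\varnothing)$ given by two isolated vertices need not be
commutative. To allow for this, let each graph without edges carry an ordering
of its vertices. The proof is the same under either convention. Apart from
substitution, the only thing it does to a graph is to contract a chain of unary
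vertices.
\end{remark}

A \emph{simplicial prop} is a simplicial object $q\mapsto\T_q$ in props whose
color set is constant. Simplicial props are the models of a finitary essentially
algebraic theory. Their category $\sProp$ is therefore locally finitely
presentable, with limits and filtered colimits computed on colors and on
operations \cite[3.D]{AR}. All colimits may be formed one simplicial degree at a
time. A functor $\sSet\to\sSet$ which preserves finite products can be applied
to every space $\T(\uc;\ud)$, and yields a prop with the same colors. We write
$\T|_{\fC}$ for the full subprop on a subset $\fC$ of the colors.

Let $\cI$ be the free prop on one color. For a simplicial set $X$, let
$\cG_{n,m}[X]$ be the free prop for which a map $\cG_{n,m}[X]\to\T$ is a profile
$(\uc;\ud)$ with $n$ inputs and $m$ outputs together with a map
$X\to\T(\uc;\ud)$. If $K\subseteq L$, a pushout of
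$\cG_{n,m}[K]\to\cG_{n,m}[L]$ is said to \emph{attach a cell} along
$K\subseteq L$. It leaves the colors unchanged, and in degree $q$ it freely
adjoins one operation for each element of $L_q\setminus K_q$.

The category $\pi_0\T$ has the colors as objects and the sets $\pi_0\T(x;y)$ as
morphisms. A vertex of $\T(x;y)$ is an \emph{equivalence} if it becomes
invertible in $\pi_0\T$. Composing with an equivalence at one input or output is
a weak equivalence between spaces of operations, because vertices in the same
component induce homotopic maps.

\section{A review of simplicial sets and model categories}\label{S:review}

We use the following standard facts \cite{GJ,Hovey}. The usual model structure
on $\sSet$ is right proper. Its acyclic cofibrations, the injective weak
equivalences, are called \emph{anodyne}. If $K\subseteq L$ is any inclusion and
$\Lambda\subseteq B$ is anodyne, then
$(K\times B)\cup(L\times\Lambda)\subseteq L\times B$ is anodyne. Barycentric
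subdivision $\sd$ has a right adjoint $\Ex$. The union $\Ex^\infty X$ of
$X\subseteq\Ex X\subseteq\Ex^2X\subseteq\cdots$ is a Kan complex, the inclusion
of $X$ in it is a weak equivalence, and $\Ex^\infty$ preserves finite products.
In any model category, a weak equivalence between fibrant objects induces a
bijection on homotopy classes of maps out of a cofibrant object, and these
classes may be computed with any cylinder \cite[1.2.5, 1.2.6]{Hovey}.

\begin{lemma}\label{L:help}
Consider a commutative square of simplicial sets
\[
\begin{CD}
X @>u>> X'\\
@VpVV @VV{p'}V\\
Y @>v>> Y'
\end{CD}
\]
in which $u,v$ are weak equivalences and $p,p'$ are Kan fibrations. Let
$L,\Lambda\subseteq B$ with $\Lambda\subseteq B$ anodyne, and put
$K=L\cap\Lambda$. Let $\beta\colon L\to Y$ and $\beta'\colon B\to Y'$ satisfy
$v\beta=\beta'$ on $L$. Then any partial lifts $\alpha\colon K\to X$ of $\beta$
and $\alpha'\colon\Lambda\to X'$ of $\beta'$ with $u\alpha=\alpha'$ on $K$
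extend to lifts $\alpha\colon L\to X$ and $\alpha'\colon B\to X'$ with
$u\alpha=\alpha'$ on $L$.
\end{lemma}

\begin{proof}
Extend $\alpha'$ to a lift $\lambda\colon B\to X'$ of $\beta'$. By right
properness, $(p,u)\colon X\to Y\times_{Y'}X'$ is a weak equivalence. Its source
and target are fibrant, and $L$ is cofibrant, in the model category of
simplicial sets under $K$ and over $Y$. So $\alpha$ extends to a lift $L\to X$
of $\beta$ such that $(\beta,\lambda|_L)$ is homotopic to $(p,u)\alpha$ in that
category. This gives a homotopy from $\lambda|_L$ to $u\alpha$ which is
fiberwise over $Y'$ and constant on $K$. Together with $\lambda$ and the
constant homotopy on $\Lambda$, it defines a map
\[
 (B\times\{0\})\cup\bigl((L\cup\Lambda)\times\Delta[1]\bigr)\longrightarrow X'.
\]
As $p'$ is a fibration, this extends to a map $B\times\Delta[1]\to X'$ over the
constant homotopy at $\beta'$. Take $\alpha'$ to be its restriction to
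$B\times\{1\}$.
\end{proof}

For a set of maps $I$, let $I$-inj be the class of maps with the right lifting
property against $I$. A \emph{relative $I$-cell complex} is a transfinite
composite of pushouts of maps in $I$. The following is a case of Kan's
recognition theorem \cite[2.1.19]{Hovey}.

\begin{theorem}\label{T:kan}
Let $I$ and $J$ be sets of maps in a locally presentable category, and let $W$
be a class of maps which is closed under retracts and has the two-out-of-three
property. Suppose that $I\text{-}\mathrm{inj}=W\cap J\text{-}\mathrm{inj}$ and
that every relative $J$-cell complex lies in $W$. Then there is a model
structure with weak equivalences $W$, generating cofibrations $I$ and generating
acyclic cofibrations $J$.
\end{theorem}

\section{The model structure on \texorpdfstring{$\sProp$}{sProp}}\label{S:model}

\begin{definition}\label{D:classes}
A morphism $p\colon\R\to\T$ of simplicial props is a \emph{weak equivalence} if
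\begin{description}
\item[W1] every map $\R(\uc;\ud)\to\T(p\uc;p\ud)$ is a weak equivalence, and
\item[W2] $\pi_0p$ is an equivalence of categories.
\end{description}
It is a \emph{fibration} if
\begin{description}
\item[F1] every map $\R(\uc;\ud)\to\T(p\uc;p\ud)$ is a Kan fibration, and
\item[F2] $\pi_0p$ is an isofibration: each isomorphism $p\tilde x\to y$ in
$\pi_0\T$ lifts to an isomorphism in $\pi_0\R$ with source $\tilde x$.
\end{description}
\end{definition}

\begin{mainthm}[Hackney--Robertson]
These are the weak equivalences and fibrations of a cofibrantly generated model
structure on $\sProp$. Its cofibrations are the maps with the left lifting
property against the acyclic fibrations.
\end{mainthm}

The model structure on simplicial operads is defined by the same conditions,
imposed on profiles with one output. The forgetful functor from props to
operads, which has a left adjoint \cite[Proposition 11]{HR1}, is therefore right
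Quillen.

To describe the generators, fix $N\geq0$ and put
\[
 S=\sd^N\Delta[1],\qquad D=\sd^N\Delta[2].
\]
The segment $S$ has boundary $\partial S=\{0,1\}$. The triangle $D$ has boundary
$\partial D=D_0\cup D_1\cup D_2$, where $D_i$ is the side opposite the vertex
$i$, identified with $S$ by the subdivided coface map. The inclusion of an
endpoint in $S$, or of two sides in $D$, is anodyne, since all these simplicial
sets are weakly contractible.

\begin{definition}\label{D:coherent}
A \emph{coherent equivalence of level $N$} from $x$ to $y$ in $\T$ consists of
vertices $f\in\T(x;y)$ and $g\in\T(y;x)$ and maps
\[
 h\colon S\to\T(x;x),\qquad k\colon S\to\T(y;y),\qquad \tau\colon D\to\T(x;y)
\]
such that
\begin{equation}\label{E:boundary}
\begin{gathered}
 h(0)=1_x,\qquad h(1)=gf,\qquad k(0)=1_y,\qquad k(1)=fg,\\
 \tau|_{D_0}=fh,\qquad \tau|_{D_1}=kf,\qquad \tau|_{D_2}=f.
\end{gathered}
\end{equation}
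Here a vertex also stands for its degeneracies, so $\tau|_{D_2}$ is constant.
\end{definition}

The prescriptions for $\tau$ agree at the corners $0,1,2$, where they give
$f,f,fgf$. The homotopies $h$ and $k$ show that $f$ is an equivalence. Coherent
equivalences of level $N$ are the maps out of a prop $\cH_N$. It is obtained
from the free prop on two colors $x,y$ by attaching five cells: two along
$\varnothing\subseteq\Delta[0]$, two along $\partial S\subseteq S$, and one
along $\partial D\subseteq D$.

\begin{definition}[Generating cofibrations]
The set $I$ consists of
\begin{description}
\item[C1] the maps $\cG_{n,m}[\partial\Delta[q]]\to\cG_{n,m}[\Delta[q]]$ for
$n,m,q\geq0$, and
\item[C2] the map $\varnothing\to\cI$ from the initial prop.
\end{description}
\end{definition}

\begin{definition}[Generating acyclic cofibrations]
The set $J$ consists of
\begin{description}
\item[A1] the maps $\cG_{n,m}[\Lambda[q,i]]\to\cG_{n,m}[\Delta[q]]$ for
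$n,m\geq0$ and all horns, and
\item[A2] the maps $\cI\to\cH_N$ which pick out $x$, for $N\geq0$.
\end{description}
\end{definition}

Only (A2) differs from the choice made in \cite{HR}. Both of our sets are
countable and consist of maps between finitely presentable props.

\subsection{Classification of (acyclic) fibrations}

\begin{lemma}\label{L:lift}
Let $p\colon\R\to\T$ satisfy \textup{(F1)}, and let
$\tilde f\in\R(\tilde x;\tilde y)$ be an equivalence. Every coherent equivalence
$(f,g,h,k,\tau)$ in $\T$ with $f=p\tilde f$ lifts to a coherent equivalence
$(\tilde f,\tilde g,\tilde h,\tilde k,\tilde\tau)$ in $\R$.
\end{lemma}

\begin{proof}
For each color $z$ of $\R$, Lemma \ref{L:help} applies to the square
\[
\begin{CD}
\R(z;\tilde x) @>{\tilde f\circ-}>> \R(z;\tilde y)\\
@VpVV @VVpV\\
\T(pz;p\tilde x) @>{f\circ-}>> \T(pz;p\tilde y).
\end{CD}
\]
First take $z=\tilde y$, $(B,L,\Lambda)=(S,\{1\},\{0\})$ and
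$(\beta,\beta')=(g,k)$, with partial lift $\alpha'(0)=1_{\tilde y}$. This
produces $\tilde g$ and $\tilde k$. Next take $z=\tilde x$,
$(B,L,\Lambda)=(D,D_0,D_1\cup D_2)$ and $(\beta,\beta')=(h,\tau)$. Let $\alpha$
send the endpoints of $D_0$ to $1_{\tilde x}$ and $\tilde g\tilde f$, and let
$\alpha'$ be $\tilde k\tilde f$ on $D_1$ and $\tilde f$ on $D_2$. This produces
$\tilde h$ and $\tilde\tau$.
\end{proof}

\begin{corollary}\label{C:extend}
Every equivalence $f$ in a simplicial prop $\T$ extends to a coherent
equivalence $(f,g,h,k,\tau)$ of some level.
\end{corollary}

\begin{proof}
Applying Lemma \ref{L:lift} to the map from $\Ex^\infty\T$ to the terminal prop
extends $f$ to a coherent equivalence of level $0$ in $\Ex^\infty\T$. This
consists of five simplices, so it lies in some $\Ex^N\T$. By adjunction it is a
coherent equivalence of level $N$ in $\T$.
\end{proof}

\begin{lemma}\label{L:fib}
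The class $J$\textup{-inj} is the class of fibrations.
\end{lemma}

\begin{proof}
Lifting against (A1) is equivalent to (F1). So let $p\colon\R\to\T$ satisfy
(F1), and let $\tilde x$ be a color of $\R$.

Suppose that $p$ lifts against (A2). Represent a given isomorphism
$p\tilde x\to y$ by a vertex $f$, and extend $f$ by Corollary \ref{C:extend}.
The resulting coherent equivalence lifts to one starting at $\tilde x$, which
proves (F2).

Conversely, assume (F2), and let $(f,g,h,k,\tau)$ be a coherent equivalence
starting at $p\tilde x$. There is an equivalence $\tilde f$ with source
$\tilde x$ such that $p\tilde f$ lies in the component of $f$. By (F1) we may
move $\tilde f$ within its component so that $p\tilde f=f$. Now Lemma
\ref{L:lift} gives the required lift.
\end{proof}

\begin{lemma}\label{L:acyclicfib}
The class $I$\textup{-inj} is the class of acyclic fibrations.
\end{lemma}

\begin{proof}
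A map $p$ lifts against (C1) exactly when it satisfies (W1) and (F1), and then
$\pi_0p$ is fully faithful. A fully faithful functor is an essentially
surjective isofibration if and only if it is surjective on objects. For $\pi_0p$
this says that $p$ lifts against (C2).
\end{proof}

\subsection{Relative \texorpdfstring{$J$}{J}-cell complexes and proof of the
main theorem}

\begin{lemma}\label{L:path}
If $\cQ$ is obtained from $\T$ by attaching a finite or infinite sequence of
cells along anodyne inclusions, then $\T\to\cQ$ is a weak equivalence.
\end{lemma}

\begin{proof}
The map is the identity on colors, so it suffices to prove (W1). It has the left
lifting property against all maps satisfying (F1). Form the mapping path space
\[
 \R=\Ex^\infty\T\times_{\Ex^\infty\cQ}(\Ex^\infty\cQ)^{\Delta[1]}
\]
in each profile. This is a prop with the same colors as $\T$. The map $\T\to\R$
given by constant paths satisfies (W1), and evaluation
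$\R\to\Ex^\infty\cQ$ at the free end satisfies (F1). Lifting
$\cQ\to\Ex^\infty\cQ$ under $\T$ gives maps
\[
 \T\longrightarrow\cQ\longrightarrow\R\longrightarrow\Ex^\infty\cQ
\]
in which both composites of two consecutive arrows satisfy (W1). In each
profile the middle arrow thus has a left and a right inverse in the homotopy
category of $\sSet$. Hence it is a weak equivalence, and so is the first arrow.
\end{proof}

The next proposition is proved in sections \ref{S:pushout} and
\ref{S:filtration}.

\begin{proposition}\label{P:key}
Let $\T$ be a simplicial prop with color set $\fC$, and let
$\cP=\T\amalg_{\cI}\cH_N$ be the pushout of a map in \textup{(A2)} along a color
$x\in\fC$. Then $\cP|_{\fC}$ is obtained from $\T$ by attaching a sequence of
cells along anodyne inclusions.
\end{proposition}

\begin{proof}[Proof of the Main Theorem, assuming Proposition \ref{P:key}]
We check the hypotheses of Theorem \ref{T:kan}, with $W$ the class of weak
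equivalences. Closure under retracts and two-out-of-three follow at once from
the same properties for simplicial sets and categories, except in one case. If
$p$ and $p'p$ are weak equivalences, we obtain (W1) for $p'$ at first only on
profiles in the image of $p$. But every color is equivalent to one in the image
of $p$, and composing with equivalences at all inputs and outputs gives (W1) on
every profile.

Lemmas \ref{L:fib} and \ref{L:acyclicfib} show that $J$-inj is the desired class
of fibrations and that $I\text{-inj}=W\cap J\text{-inj}$.

A pushout of a map in (A1) lies in $W$ by Lemma \ref{L:path}. A pushout
$\T\to\cP$ of a map in (A2) satisfies (W1) by Proposition \ref{P:key} and Lemma
\ref{L:path}. It then satisfies (W2), because the only new color $y$ is
isomorphic to $x$ in $\pi_0\cP$. Finally, $W$ is closed under transfinite
composition, since this holds in $\sSet$ and filtered colimits of props are
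computed on colors and operations. So every relative $J$-cell complex lies in
$W$.
\end{proof}

\subsection{\texorpdfstring{$\sProp$}{sProp} is right proper}
For completeness we recall the argument, which is the one given for categories
in \cite[\S3]{Bergner}. Let $w\colon\A\to\T$ be a weak equivalence and
$p\colon\B\to\T$ a fibration. The projection $\A\times_\T\B\to\B$ satisfies (W1)
because $\sSet$ is right proper. Given a color $b$ of $\B$, choose an
isomorphism $pb\cong wa$ and lift it to $b\cong b'$. Then $(a,b')$ is a color of
the pullback, so (W2) holds as well.

\section{A model for the pushout on the old colors}\label{S:pushout}

In this section $\T$ is a prop in sets with color set $\fC$. Fix $x\in\fC$ and
$y\notin\fC$. Let $E$ be a set of \emph{letters}, each with one input and one
output, both colored by elements of $\{x,y\}$. Write $\T\langle y,E\rangle$ for
the prop obtained by freely adjoining the color $y$ and the letters.

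\begin{definition}
An \emph{excursion} is a nonempty composable word in $E$ which starts and ends
at $x$ and whose intermediate colors, if there are any, all equal $y$. Let
$E^\circ$ be the set of excursions, and let $\T\langle E^\circ\rangle$ be
obtained from $\T$ by freely adjoining one operation of profile $(x;x)$ for each
of them.
\end{definition}

\begin{lemma}\label{L:cut}
The map $\T\langle E^\circ\rangle\to\T\langle y,E\rangle|_{\fC}$ which sends
each excursion to its composite is an isomorphism.
\end{lemma}

\begin{proof}
Consider $(\fC\amalg\{y\})$-colored graphs whose vertices are labelled by
operations of $\T$ or by letters. Given a $\fC$-colored graph $K$ labelled
entirely in $\T$, call it a \emph{move} to substitute $K$ for a vertex labelled
$\gamma(K)$. The equivalence relation generated by moves is compatible with
substitution, so the classes form a prop under $\T$. This prop is
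$\T\langle y,E\rangle$. Indeed, given a map $\T\to\R$ and images for $y$ and the
letters, composing labelled graphs in $\R$ is invariant under moves and gives
the unique extension. In the same way, $\T\langle E^\circ\rangle$ consists of
$\fC$-colored graphs labelled by operations of $\T$ or by excursions, modulo
moves.

Take a graph of the first kind whose inputs and outputs are colored in $\fC$. An
edge colored $y$ has no loose end and meets no vertex labelled in $\T$, so it
joins two letters. Letters are unary and there are no directed cycles. Hence the
$y$-edges link the letters into disjoint chains, possibly of length one, and
each maximal chain spells an excursion. Contracting each maximal chain to a
vertex gives a graph of the second kind. This is inverse to spelling out the
excursions, so it is a bijection on labelled graphs. A move does not touch any
letter or any $y$-edge, so moves on the two sides correspond. The bijection
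therefore passes to equivalence classes.
\end{proof}

\section{A filtration of the pushout by anodyne cells}\label{S:filtration}

\begin{proof}[Proof of Proposition \ref{P:key}]
Call a simplex of $S$ or $D$, degenerate or not, \emph{interior} if it does not
lie in the boundary. The prop $\cP$ is obtained from $\T$ by adjoining $y$ and
attaching the five cells of $\cH_N$. So in degree $q$ we have
$\cP_q=\T_q\langle y,E_q\rangle$, where the letters are
\[
 h(s)\colon x\to x,\qquad f,\ \tau(t)\colon x\to y,\qquad
 k(s)\colon y\to y,\qquad g\colon y\to x
\]
for interior $s\in S_q$ and $t\in D_q$. Define the \emph{weight} of a word to be
the number of its letters of the form $k(s)$ or $\tau(t)$. The excursions of
weight $0$ are
\begin{equation}\label{E:zero}
 h(s)\qquad\text{and}\qquad gf,
\end{equation}
and for $r\geq0$ those of weight $r+1$ are
\begin{equation}\label{E:positive}
 g\,k(s_1)\cdots k(s_r)\,\tau(t)\qquad\text{and}\qquad
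 g\,k(s_1)\cdots k(s_r)\,k(s)f,
\end{equation}
where all arguments are interior.

Put $\Lambda=D_0\cup D_2$. By \eqref{E:boundary}, the values of $h$ and $k$ on
$\partial S$ and of $\tau$ on $\Lambda$ are words of weight $0$. The remaining
simplices of $\partial D$ are the interior simplices $s$ of $D_1\cong S$, where
$\tau$ takes the value $k(s)f$, of weight $1$. In particular, simplicial
operators do not increase weight.

For $r\geq-1$, let $\cQ^r_q\subseteq\cP_q|_{\fC}$ be the subprop generated by
$\T_q$ and the excursions of weight at most $r$. It contains every word from $x$
to $x$ of weight at most $r$, since such a word is a product of these
excursions. Hence the $\cQ^r_q$ form a simplicial subprop $\cQ^r$. By Lemma
\ref{L:cut}, $\cP_q|_{\fC}$ is free over $\T_q$ on all the excursions. The prop
which is free over $\T_q$ on some of them maps injectively to it, as sending the
others to $1_x$ gives a retraction. We thus have an exhaustive filtration
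\[
 \T=\cQ^{-1}\subseteq\cQ^0\subseteq\cQ^1\subseteq\cdots\subseteq\cP|_{\fC}
\]
in which $\cQ^r_q$ is free over $\cQ^{r-1}_q$ on the excursions of weight $r$.

It remains to find, for each step, an anodyne inclusion $K\subseteq L$ and a map
$e\colon L\to\cP(x;x)$ which carries $K$ into the previous stage and, in every
degree $q$, carries $L_q\setminus K_q$ bijectively onto the new excursions. The
step is then the attachment of a cell along $K\subseteq L$, because this is true
in each degree.

For $\cQ^{-1}\subseteq\cQ^0$, take $\{0\}\subseteq S$ and $e=h$. We have
$h(0)=1_x$, while the interior simplices and the endpoint $1$ give exactly the
excursions \eqref{E:zero}.

For $\cQ^r\subseteq\cQ^{r+1}$ with $r\geq0$, take the anodyne inclusion
\[
 K=\bigl(\partial(S^r)\times D\bigr)\cup\bigl(S^r\times\Lambda\bigr)
 \ \subseteq\ S^r\times D=L,
\]
where $\partial(S^r)$ consists of the tuples with some coordinate in
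$\partial S$, and set
\[
 e(s_1,\dots,s_r,t)=g\,k(s_1)\cdots k(s_r)\,\tau(t).
\]
Each of the $r+1$ factors after $g$ is a word of weight at most $1$. On $K$ at
least one of them has weight $0$, so $e$ carries $K$ into $\cQ^r$. A simplex
lies outside $K$ exactly when every $s_i$ is interior and $t$ is interior either
to $D$ or to $D_1$. These two cases correspond bijectively to the two families
in \eqref{E:positive}.
\end{proof}

\begin{remark}
Linear graphs, rooted trees and connected graphs are each closed under
substitution and under contraction of chains of unary vertices. Restricting the
graphs and profiles accordingly, the same proof gives the model structures on
simplicial categories \cite{Bergner}, operads \cite{CM,Robertson} and properads
\cite{HRY}. It does not apply to wheeled structures, since Lemma \ref{L:cut}
uses the absence of directed cycles.
\end{remark}

\end{document}
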